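# Log-gases with a pole at the hard edge: all β, all pole strengths, and the constant term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkin, Claeys and Mezzadri found the partition function of the Laguerre unitary ensemble perturbed by a pole of integer order, when the pole strength lies in a critical window. We treat every β>0, real pole orders, a class of polynomial potentials, and all strengths from the critical window up to order one. We also find the asymptotics of the double-scaling function, including the constant term. For β=2 and a simple pole this settles a problem of Chen and Chen and corrects their conjectured value.

## 1. Introduction

Fix β>0, α>−1, a real k>0, and a polynomial V with (xV′)′>0 on [0,∞). Put

$$\kappa=\tfrac\beta2,\quad \nu=\tfrac1\kappa-1,\quad q=\kappa\nu^2,\quad \gamma=\alpha+1-\kappa,\quad p_0=\tfrac{\alpha\gamma}{\beta}-\tfrac{1-q}{12}.$$

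For a potential U let

$$Z[U]=\int_{(0,\infty)^n}\prod_{i<j}|x_i-x_j|^\beta\prod_j x_j^\alpha e^{-\kappa U(x_j)}\,dx_j .$$

We study

$$Z_n(t)=Z\big[\,n(V(x)+(t/x)^k)\,\big],\qquad\text{with parameter}\quad N=n\,t^{k/(2k+1)} .$$

### Previous results

* For β=2, V=x, integer k and N≍1, [ACM] expresses lim Zₙ(t)/Zₙ(0) through a Painlevé III hierarchy. Their large-argument asymptotics determine the logarithm of this limit up to O(log N).
* For β=2, V=x, k=1 and α>0, Xu, Dai and Zhao [XDZ] cover t=O(n⁻²). They obtain log(Zₙ(t)/Zₙ(0)), whose size reaches $n^{2/3}$, with relative error $O(n^{-1/3})$.
* In the same case, Chen and Chen [CC] formally expanded the scaling function at infinity. They conjectured that its constant term is $\log\big(G(1+\alpha)/(2\pi)^{\alpha/2}\big)$, where G is the Barnes function. Min and Wu [MW] expand Zₙ(t) for t=const·n⁻² and leave the constant term open.
* For fixed t>0 and all β, the one-cut expansion of Borot and Guionnet [BG] applies. It gives no uniformity as t→0.
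* Grabsch and Texier [GT] give conjectural Coulomb gas formulas for k=1.

### New results

For an interval [a,b], let ω be its arcsine probability measure. Write $f=\sum_{j\ge0}f_j\cos j\vartheta$, where $x=\frac{a+b}2+\frac{b-a}2\cos\vartheta$, and set

$$\langle f,g\rangle=\frac14\sum_{j\ge1} jf_jg_j,\qquad e(f)=\frac{f(a)+f(b)}4-\frac{\omega(f)}2,\qquad Df(x)=\int\frac{f(x)-f(y)}{x-y}\,d\omega(y).$$

Let μ minimise $\mu(U)-\iint\log|x-y|\,d\mu\,d\mu$ among measures of mass n, and let I be the minimum. For our potentials μ has a density

$$\rho(x)=\frac{M(x)}{2\pi}\sqrt{(x-a)(b-x)}$$

on one interval, and a>0 if t>0 (Section 2). With $\psi=\frac\alpha\kappa\log x-\nu\log M$, define

$$F[U]=-\kappa I+\alpha\,\mu(\log x)+(\kappa-1)\,\mu(\log\rho),$$

$$F_0[U]=\frac\kappa2\langle\psi,\psi\rangle+\kappa\nu\, e(\psi)-\frac{1-q}{24}\log\Big(M(a)M(b)\big(\tfrac{b-a}4\big)^4\Big),$$

$$C_n=\sum_{j=1}^n\log\frac{\Gamma(1+j\kappa)}{\Gamma(1+\kappa)}-\frac{\kappa n^2}2\Big(\log\kappa n-\frac32\Big)+\frac{(1-\kappa)n}2\Big(\log\frac n\kappa+1\Big)+\Big(\kappa-\frac12\Big)n\log2\pi+\frac{1-q}{12}\log n .$$

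**Theorem 1.** For every t₀>0 there are C, N₀ such that, whenever 0<t≤t₀ and N≥N₀, the potential $U=n(V+(t/x)^k)$ satisfies

$$\big|\log Z_n(t)-C_n-F[U]-F_0[U]\big|\le C/N .$$

For V=x and t=0, Ramírez and Rider [RR] proved that the smallest points n²xⱼ converge jointly in law to points 0<Λ₁<Λ₂<⋯→∞. These are the eigenvalues of the stochastic Bessel operator with parameters β and (α+1)/κ−1. For general V and t=0, define $c_V$ by $\mu([0,x])\sim\frac{2n}\pi\sqrt{c_Vx}$ as x→0. For V=x we have $c_V=1$.

**Theorem 2.** Let k>1/2 and $s=c_V^kN^{2k+1}$. Then $\sum_j\Lambda_j^{-k}<\infty$ almost surely and, as n→∞, uniformly in t≥0,

$$\frac{Z_n(t)}{Z_n(0)}=\mathcal L(s)+o(1),\qquad \mathcal L(s):=\mathbb E\, e^{-\kappa s\sum_j\Lambda_j^{-k}} .$$

If s tends to a finite limit s∗, the point process $\{c_Vn^2x_j\}$ converges to {Λⱼ} reweighted by $e^{-\kappa s_*\sum\Lambda_j^{-k}}/\mathcal L(s_*)$.

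For k>1/2 the two theorems together cover all bounded t with multiplicative error 1+o(1).

To state the asymptotics of 𝓛, write $\omega_*,D_*,\langle\cdot,\cdot\rangle_*$ for the objects attached to [0,1], with variable z. Set

$$w_k=\omega_*(z^k)=\frac{\Gamma(k+\frac12)}{\sqrt\pi\,\Gamma(k+1)},\qquad P(z)=1+\frac{z\,D_*(z^k)}{w_k},\qquad \ell=\log P,$$

$$E_k=\frac1{2\pi}\int_0^1P\log P\;\frac{\sqrt{1-z}}{z^{3/2}}\,dz-\frac{2k+1}{2k}+\frac1{4kw_k}.$$

For integer k, P is a polynomial; for example P=1+2z when k=1. Finally let

$$S(y)=\frac{\kappa y^2}2\Big(\log\kappa y-\frac32\Big)+\Big(\alpha+\frac{1-\kappa}2\Big)y(\log\kappa y-1)+\frac y2\log2\pi,$$

$$\mathfrak c=\lim_{n\to\infty}\Big[\sum_{j=0}^{n-1}\log\Gamma(1+\alpha+\kappa j)-S(n)-p_0\log n\Big].$$

The limit exists by (17) below.

**Theorem 3.** Let k>1/2 and $Y=2(kw_ks/2)^{1/(2k+1)}$. As s→∞,

$$\log\mathcal L(s)=-\frac{\kappa(2k+1)^2}{8k(2k-1)}Y^2+\Big(\alpha\frac{2k+1}{2k}+(\kappa-1)E_k\Big)Y-p_0\log Y+\mathcal C+O(1/Y),$$

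$$\mathcal C=\frac q2\langle\ell,\ell\rangle_*+\frac{\gamma\nu}2\,\omega_*(\ell)-\frac{1+5q}{24}\log(2k+1)-\mathfrak c .$$

For β=2 the sum defining 𝔠 equals log(G(n+α+1)/G(α+1)). The standard expansion of G then gives

$$\boxed{\;\mathcal C=\log\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}-\zeta'(-1)-\frac{\log(2k+1)}{24}\;}$$

For integer k this is the connection constant of the scaling function of [ACM]. For k=1 the variable of [CC] is Y³=2s, and the first three terms agree with theirs. Their conjectured constant must be corrected by $-\zeta'(-1)-\frac1{24}\log3\approx0.1196$.

### Method and credit

We use loop equations [J, BG] and interpolation by transport [Sh, BFG]. The form of F₀ is known for fixed potentials [CE]. Comparing fluctuations of monotone statistics through the FKG inequality goes back to Newman [Ne], and Boursier [Bo] uses related comparisons for Riesz gases. The key step here is Lemma 4, which combines FKG with one loop equation to give O(1) fluctuations on all scales at once.

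The t=0 case of Theorem 2 is hard-edge universality. Rider and Waters [RW] proved it for β≥1 and V(x²) uniformly convex; see also [Kw] for recent work on edge universality. Our claims of novelty concern t>0. We do not obtain a rate in Theorem 2, and we do not cover all the one-cut potentials allowed in the β=2 kernel theorem of [ACM].

**Conventions.** Implied constants depend only on α, β, k, V, t₀ and the orders of the norms involved. We write

$$\partial=x\frac d{dx},\qquad \tau_z(x)=\frac z{x+z},\qquad [f]_r=\sum_{j=1}^r\int_0^\infty|\partial^jf|\,\frac{dx}x,\qquad \|f\|_r=\sup|f|+[f]_r .$$

Since $\sup|\partial^jf|\le[f]_{j+1}$ for j≥1, we have ‖fg‖ᵣ≲‖f‖ᵣ‖g‖ᵣ. Also ‖1/f‖ᵣ≲1 whenever f≳1 and ‖f‖ᵣ≲1.

## 2. Equilibrium measures and the loop equation

Let σ=0 on [a,b], and let $\sigma(x)=\operatorname{sgn}(x-b)\sqrt{(x-a)(x-b)}$ elsewhere. The following classical identities are checked on Chebyshev polynomials and extend to smooth functions by density. Singular integrals are principal values.

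$$\langle f,g\rangle=\frac1{2\pi}\int_a^b Df\,g'\sqrt{(x-a)(b-x)}\,dx, \tag{1}$$

$$\frac1\pi\int_a^b\frac{Df(y)\sqrt{(y-a)(b-y)}}{x-y}\,dy=f(x)-\omega(f)-\sigma(x)Df(x), \tag{2}$$

$$Df(a)=\frac{2\,\omega((b-x)f')}{b-a},\quad Df(b)=\frac{2\,\omega((x-a)f')}{b-a},\quad \langle f,\log x\rangle=\frac{\omega(f)-\sqrt{ab}\,\omega(f/x)}2 . \tag{3}$$

The last formula requires a>0. Let $\omega_g$ be the signed measure ⟨·,g⟩, which has mass zero. For x∈[a,b],

$$\int\log|x-y|\,d\omega(y)=\log\frac{b-a}4,\qquad 2\int\log|x-y|\,d\omega_g(y)=\omega(g)-g(x). \tag{4}$$

Suppose that (∂U)′>0, and that

$$\omega(\partial U)=2n,\qquad\text{and either } a>0,\ \omega(U')=0,\quad\text{or } a=0,\ U\text{ is smooth at }0. \tag{5}$$

Put m=D∂U>0 and M=m/x. By (1)–(3), the resulting measure μ=ρ dx has mass n and

$$U'(x)-2\int\frac{d\mu(y)}{x-y}=\sigma(x)M(x)\qquad(x>0). \tag{6}$$

This implies the Euler–Lagrange conditions, so μ is the equilibrium measure. By (4), the measures μ and $n\omega-\omega_U$ have the same mass and, up to a constant, the same potential on [a,b]. Hence they coincide, and

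$$\mu(g)=n\omega(g)-\langle U,g\rangle,\qquad I=n\omega(U)-n^2\log\frac{b-a}4-\frac{\langle U,U\rangle}2,$$

$$\mu(\log\rho)=\mu(\log M)+n\log\frac{b-a}{8\pi}+e(U). \tag{7}$$

For $U=n(V+(t/x)^k)$ with t>0, the function ∂U is increasing and U(0+)=∞. So the support is an interval with a>0 that satisfies (5) [ST, Theorems IV.1.10–11]. For t=0, take a=0 and solve ω(∂V)=2 for b.

Let $L=\sum_j\delta_{x_j}$ and X=L−μ. For ξ=xφ with ‖φ‖₂<∞, put

$$K(x,y)=\frac{\xi(x)-\xi(y)}{x-y},\qquad \Theta=\frac\alpha\kappa\varphi+\nu\xi',\qquad \mathcal D_\xi=L(\xi U'-\Theta)-(L\otimes L)(K).$$

Integration by parts gives the loop equation

$$\mathbb E\sum_j\xi(x_j)\frac{\partial\Phi}{\partial x_j}=\kappa\,\mathbb E[\Phi\,\mathcal D_\xi],\qquad\text{in particular}\quad \mathbb E\,\mathcal D_\xi=0. \tag{8}$$

Here Φ and its derivatives in the variables log xⱼ are bounded. There are no boundary terms, since α>−1 and β>0. For every potential used below, L(∂U) has moments of all orders.

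Symmetrising (6) gives μ(ξU′)=(μ⊗μ)(K). Now choose φ=Df/m. Then (2) and (6) give

$$\xi U'-2\int K(\cdot,y)\,d\mu(y)=f-\omega(f)\quad\text{on }(0,\infty).$$

Substituting L=μ+X in $\mathcal D_\xi$, we obtain

$$X(f)=\mathcal D_\xi+\mathfrak m(f)+R,\qquad \mathfrak m(f)=\mu(\Theta),\qquad R=X(\Theta)+(X\otimes X)(K). \tag{9}$$

Let a>0. By (1), μ(φ)=⟨f,log x⟩. Integrating by parts and using $\frac12\omega\big((x-\frac{a+b}2)Df\big)=e(f)$ gives μ(ξ′)=−⟨f,log M⟩+e(f). Thus

$$\mathfrak m=\omega_\psi+\nu e. \tag{10}$$

## 3. Concentration on all scales

The function $(y-x)_+^\beta$ is log-supermodular, and hence so is the density of the ordered particles. By the FKG inequality [KR], any two square-integrable increasing functions of the ordered particles have nonnegative covariance.

**Lemma 4.** Suppose that, for some constant H,

$$\partial U=h_+-h_-,\qquad 0\le h_+\le H\,\partial h_+,\qquad h_-\ge0\text{ is nonincreasing}. \tag{11}$$

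Then $\|L(f)-\mathbb EL(f)\|_{L^p}\le C[f]_2$ for every p<∞, where C depends only on p, α, β, H.

*Proof.* Fix z>0 and put τ=τ_z, T=L(τ). We first bound Var T under the law tilted by $e^{\lambda T}$, for |λ|≤1. This replaces U by U−λτ/κ.

Take φ=τ+H. Then ∂τ=−τ(1−τ), ξ′=τ²+H and K=τ⊗τ+H. For the tilted law,

$$\mathcal D_\xi=L(\varphi\,\partial U)-\big(T^2+\nu L(\tau^2)\big)+L(g(\tau))+\text{const},$$

where g is a cubic polynomial with |g′|≤C₁ on [0,1].

The function φ∂U is nondecreasing, because φh₋ is nonincreasing and ∂(φh₊)≥H∂h₊−h₊≥0. With c₀=min(1,1/κ), the expression T²+νL(τ²)−c₀T² is a polynomial in the τ(xⱼ) with nonnegative coefficients. Hence $\mathcal D_\xi+c_0T^2-C_1T$ is increasing, while T is decreasing.

Write v=Var T and T₁=𝔼T. By FKG and (8),

$$c_0\operatorname{Cov}(T,T^2)\le C_1v+\kappa^{-1}\mathbb EL\big(\varphi\tau(1-\tau)\big)\lesssim v+T_1 .$$

Since T≥0,

$$\operatorname{Cov}(T,T^2)=\mathbb E\big[(T-T_1)^2(T+T_1)\big]\ge\max(T_1v,\ v^{3/2}).$$

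Considering the cases v≤T₁ and v>T₁ gives v≲1. This bounds the second derivative of $\log\mathbb Ee^{\lambda T}$ on [−1,1]. So $\mathbb Ee^{\pm(T-\mathbb ET)}\lesssim1$ under the original law.

Next let f be real with |∂f|≤|∂τ|. The functions $f_\pm=(\tau\pm f)/2$ are nonincreasing. Let $A_\pm=L(f_\pm)-\mathbb EL(f_\pm)$. For λ=±1, FKG gives

$$\mathbb Ee^{\lambda A_+}\,\mathbb Ee^{\lambda A_-}\le\mathbb Ee^{\lambda(T-\mathbb ET)} .$$

Both factors are at least 1 by Jensen's inequality, so both are bounded. Thus L(f)−𝔼L(f)=A₊−A₋ has bounded moments.

For general f, split ∂f by a partition of unity subordinate to the intervals $I_j=(e^{j-1},e^{j+1})$, j∈ℤ. The j-th piece is at most $C\sup_{I_j}|\partial f|\cdot|\partial\tau_{e^j}|$ in absolute value. Since $\sum_j\sup_{I_j}|\partial f|\lesssim[f]_2$, the lemma follows. ∎

## 4. Norm estimates and an interpolation

**Lemma 5.**

(i) ‖Df‖ᵣ≲‖f′‖ᵣ. If a>0, also $\|Df\|_r\lesssim[f]_{r+2}/\sqrt{ab}$.

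(ii) For each r there are an integer r′ and functions $\chi_v$, v∈ℝ, with $[\chi_v]_r\lesssim1$ and $|\chi_v'|\le e^{-v}$, such that for every φ

$$\Theta=\int\chi_v\,G_1(v)\,dv+\text{const},\qquad K=\iint\chi_v\otimes\chi_w\,G_2(v,w)\,dv\,dw+\text{functions of one variable},$$

with $\|G_1\|_{L^1}+\|G_2\|_{L^1}\lesssim\|\varphi\|_{r'}$. Since X has mass zero,

$$R=\int X(\chi_v)G_1(v)\,dv+\iint X(\chi_v)X(\chi_w)G_2(v,w)\,dv\,dw. \tag{12}$$

*Proof.* For 0<λ<1 put w=λx+(1−λ)y and ϖ=λx/w. Then

$$\partial_x\log w=\varpi,\qquad \partial_y\log w=1-\varpi,\qquad \partial_x\varpi=-\partial_y\varpi=\varpi(1-\varpi).$$

(i) We have $Df(x)=\iint f'(w)\,d\lambda\,d\omega(y)$. For j≥1, $\partial_x^jf'(w)$ is a sum of terms $(\partial^lf')(w)\,\varpi$ times polynomials in ϖ, with 1≤l≤j. Since ϖ d log x=d log w, the first bound follows.

For the second, ω(1/y)=1/√(ab). So it suffices to show that x↦(f(x)−f(y))/(x/y−1) has norm $O([f]_{r+2})$. Put u=log(x/y). For |u|≥1 this follows from the product rule. For |u|≤1, write the function as $\frac u{e^u-1}\int_0^1(\partial f)(ye^{\lambda u})\,d\lambda$.

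(ii) We have $K=\int_0^1\xi'(w)\,d\lambda$. For i,j≥1, $\partial_x^i\partial_y^j\xi'(w)$ is a sum of terms $(\partial^l\xi')(w)\,\varpi(1-\varpi)$ times polynomials in ϖ, with 1≤l≤i+j. Also ϖ(1−ϖ) d log x d log y=d log w dϖ. Therefore

$$\iint|\partial_x^i\partial_y^jK|\,\frac{dx\,dy}{xy}\lesssim[\xi']_{i+j}\lesssim\|\varphi\|_{i+j+1}.$$

Let χ be the distribution function of the Gamma(r+1) law, and set $\chi_v(x)=\chi(\log x-v)$. Convolution with χ′ in the variable log x inverts $(1+\partial)^{r+1}$. With $\Pi=\partial(1+\partial)^{r+1}$, we may therefore take $G_1(v)=\Pi\Theta(e^v)$ and $G_2(v,w)=\Pi_x\Pi_yK(e^v,e^w)$. ∎

From now on, let $U_1=n(V+(t/x)^k)$ with 0≤t≤t₀, and let [a,b] be its support. Put d=deg V, $h_p=nkt^kx^{-k}$ and m₁=D∂U₁. The Laguerre potential

$$U_L=cx-A\log x,\qquad c=\frac{4n}{(\sqrt b-\sqrt a)^2},\qquad A=c\sqrt{ab},$$

satisfies (5) on the same interval, and has m=c.

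**Lemma 6.** We have b≍1, c≍n and ‖n/m₁‖ᵣ≲1. If t>0, then $a^{k+1/2}\asymp t^k$ and $A\asymp h_p(a)\asymp n\sqrt{ab}\asymp N$.

*Proof.* Let t>0. Conditions (5) read

$$\omega(V')=kt^k\omega(x^{-k-1}),\qquad \omega(\partial V)=2+kt^k\omega(x^{-k}).$$

The second gives b≳1. By Hölder's inequality and the first, $t^k\omega(x^{-k})\lesssim\omega(V')^{k/(k+1)}\lesssim(1+b)^{d-1}$. Since $\omega(\partial V)\gtrsim b(1+b)^{d-1}$, we get b≲1.

The map z=a/x sends $\sqrt{ab}\,d\omega/x$ to the arcsine law $\tilde\omega$ of [a/b,1]. Hence

$$\omega(x^{-k-1})=a^{-k}\tilde\omega(z^k)/\sqrt{ab}\asymp a^{-k-1/2}.$$

As ω(V′)≍1, this gives $a^{k+1/2}\asymp t^k$.

Write m₁=n(Q+p), where Q=D∂V and

$$p(x)=-kt^kD(x^{-k})=k^2t^k\iint(\lambda x+(1-\lambda)y)^{-k-1}\,d\lambda\,d\omega(y).$$

The function p is positive and decreasing, and $|\partial^jp|\lesssim|\partial p|\lesssim p$ for j≥1. Moreover $p(a)\lesssim t^ka^{-k}\omega(1/y)\lesssim1$.

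Put $Q_0=(1+x)^{d-1}$. The polynomial Q satisfies Q≍Q₀ and $|\partial^jQ|\lesssim\partial Q_0\lesssim Q_0$ for j≥1. So m₁≍n on [a,b]. Since U₁ and $U_L$ have equilibrium measures of equal mass, c≍n. Finally,

$$\Big|\partial^j\frac1{Q+p}\Big|\lesssim\frac{\partial Q_0}{Q_0^2}+\frac{|\partial p|}{(1+p)^2},$$

and the right side has integral at most 2 against dx/x. For t=0 the same argument applies with p=0. ∎

We now modify $U_L$ away from its support so that its tails match those of U₁. Fix a smooth nonincreasing η equal to 1 on (0,½] and to 0 on [1,∞). Set

$$\eta_0(x)=\eta\big(x/(\varepsilon a)\big),\qquad \eta_\infty(x)=\eta\big(b/(\varepsilon x)\big),$$

except that η₀=0 if t=0, and $\eta_\infty=0$ if d=1. By Lemma 6 we can fix a constant ε≤½ so small that:

* $h_p\ge A$ on the support of η₀;
* n∂V≥cx on the support of $\eta_\infty$.

Define U₀ by $U_0=U_L$ on J=[εa,b/ε] and

$$\partial U_0=\big[cx+\eta_\infty(n\partial V-cx)\big]-\big[A+\eta_0(h_p-A)\big].$$

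Then $U_0\ge U_L$ everywhere. Put Δ=U₁−U₀ and $U_\theta=U_0+\theta\Delta$ for 0≤θ≤1.

The two brackets show that U₀ satisfies (11) with H≲1. So do U₁ and $U_L$, and hence every $U_\theta$. All these potentials satisfy (5) on [a,b]. Also $(\partial U_\theta)'\gtrsim n$, so $m_\theta=D\partial U_\theta\gtrsim n$.

**Lemma 7.** For every r, $\|n/m_\theta\|_r\lesssim1$, and $\varphi_\theta:=D\Delta/m_\theta$ satisfies $\|\varphi_\theta\|_r\lesssim1$.

*Proof.* Write Δ=Δ₊+Δ₋, where

$$\Delta_+'=(1-\eta_\infty)(nV'-c),\qquad \partial\Delta_-=-(1-\eta_0)(h_p-A).$$

We have ‖Δ₊′‖ᵣ+‖(∂Δ₊)′‖ᵣ≲n. If t=0, Δ₋ is constant. If t>0, then

$$\partial\big(\Delta_--A\log(x+a)\big)=-(1-\eta_0)h_p+A(\tau_a-\eta_0).$$

Rescaling x by a shows that [Δ₋−A log(x+a)]ᵣ+[∂Δ₋]ᵣ≲N. Furthermore

$$D\log(x+a)=\int_a^\infty\frac{\tau_z(x)\,dz}{z\sqrt{(z+a)(z+b)}}$$

has norm O(1/√(ab)). By Lemma 5(i), ‖DΔ‖ᵣ+‖D∂Δ‖ᵣ≲n.

Hence $m_\theta/m_1=1-(1-\theta)D\partial\Delta/m_1$ has bounded norm. It is bounded below, because $m_1\le m_\theta+O(n)\lesssim m_\theta$. Both claims now follow from Lemma 6. ∎

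Let $\xi_\theta=x\varphi_\theta$, and let $R_\theta$ be the remainder in (9) for f=Δ. A dot denotes d/dθ. By (7) and (1),

$$\dot\mu_\theta(g)=-\langle\Delta,g\rangle=-\mu_\theta(\xi_\theta g'). \tag{13}$$

Call a family $f_\theta$ *transported* if $\dot f_\theta=\xi_\theta f_\theta'$. In the variable log x, the underlying flow has velocity $-\varphi_\theta$, which is bounded together with all its derivatives. So transport changes [f]ᵣ by at most a constant factor.

For a transported family, $\mu_\theta(f_\theta)$ is constant by (13). If $\Phi_\theta$ is a fixed smooth function of $L(f_\theta)$, then (8) and (9) give

$$\frac d{d\theta}\mathbb E_\theta\Phi_\theta=\mathbb E_\theta\dot\Phi_\theta-\kappa\operatorname{Cov}_\theta(\Phi_\theta,L(\Delta))=-\kappa\operatorname{Cov}_\theta(\Phi_\theta,R_\theta). \tag{14}$$

## 5. Means and covariances

Define

$$\mathcal M(U)=\sup\{|\mathbb EX(f)|:[f]_9\le1\}.$$

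Trivially 𝓜(U)≤n.

**Lemma 8.** $\mathcal M(U_L)\lesssim1$.

*Proof.* Let w∈ℂ∖{0} satisfy |arg w|≤π−ϵ. Then

$$|\tau_w|\lesssim\epsilon^{-1}\tau_{|w|},\qquad |1-\tau_w|\lesssim\epsilon^{-1}(1-\tau_{|w|}),$$

so $[\tau_w]_2\lesssim\epsilon^{-3}$. Put $T_1=\mathbb EL(\tau_w)$, $T_0=\mu(\tau_w)$ and $\Sigma=\mathbb EL(|\tau_w|)+\mu(|\tau_w|)$.

Take $\varphi=\tau_w$. The identities μ(ξU′)=(μ⊗μ)(K) and $\mathbb E\mathcal D_\xi=0$, together with Lemma 4, give

$$T_0^2+(A+cw)T_0=cwn,\qquad T_1^2+(A+cw)T_1=cwn+O(\epsilon^{-6}+\epsilon^{-1}\Sigma).$$

The numbers $\tau_w(x)$, A and cw all lie in the sector between the arguments 0 and arg w. Hence |T₁+T₀+A+cw|≥Σ sin(ϵ/2). Subtract the two equations, and use |T₁−T₀|≤Σ when Σ≤1. This gives

$$|\mathbb EX(\tau_w)|\lesssim\epsilon^{-7}.$$

Let $W(u)=\mathbb EX((0,e^u])$, which is bounded and integrable on ℝ. For |ϑ|<π,

$$\mathbb EX(\tau_{e^{v+i\vartheta}})=\int\frac{W(u)\,du}{4\cosh^2((v+i\vartheta-u)/2)} .$$

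As a function of v, this has Fourier transform $\widehat W(y)\,e^{-\vartheta y}\,\pi y/\sinh\pi y$.

Decompose W smoothly into a low-frequency piece and pieces $W_j^\pm$ with frequencies in $\pm[2^{j-1},2^{j+1}]$. Taking ϑ=0 shows that the low-frequency piece is O(1). For $W_j^\pm$, take $\vartheta=\mp(\pi-2^{-j})$. The multiplier that recovers $W_j^\pm$ is the dyadic cutoff times

$$e^{2^{-j}|y|}\,\frac{1-e^{-2\pi|y|}}{2\pi|y|}.$$

After rescaling y by $2^j$ it is bounded in C², so its convolution kernel has bounded L¹ norm. Thus $\|W_j^\pm\|_\infty\lesssim2^{7j}$.

The corresponding frequency piece of ∂f has L¹ norm $O(2^{-8j}[f]_9)$. Summing over j in $\mathbb EX(f)=-\int W\,\partial f\,du$ proves the lemma. ∎

**Lemma 9.** There is an integer r₁ with the following property. Let t>0, let U be $U_L$ or some $U_\theta$, and suppose 𝓜(U)≲1. If $[f]_{r_1},[g]_{r_1}\lesssim1$, then

$$\mathbb EX(f)=\mathfrak m(f)+O(1/N),\qquad \operatorname{Cov}(L(f),L(g))=\kappa^{-1}\langle f,g\rangle+O(1/N).$$

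*Proof.* By Lemmas 5–7, φ=Df/m satisfies $\|\varphi\|_{r_1-2}\lesssim1/N$. Apply (12) with r=9. If r₁ is large enough, Lemma 4 and the hypothesis give $\|R\|_{L^2}\lesssim1/N$. Taking expectations in (9) proves the first claim.

Taking the covariance of (9) with L(g), and using (8), gives

$$\operatorname{Cov}(L(f),L(g))=\kappa^{-1}\mathbb EL(\varphi\,\partial g)+O(1/N).$$

Here [φ∂g]₉≲1/N, and μ(φ∂g)=⟨f,g⟩ by (1). ∎

Let $P_J$ be the probability, under $U_L$, that all particles lie in J.

* If t>0, apply Lemma 9 to a cutoff f≥0 that vanishes on [a,b] and equals 1 off J. Then μ(f)=𝔪(f)=0, so $P_J=1-O(1/N)$.
* If t=0, then $P_J\to1$. Indeed, the largest Laguerre eigenvalue is at most b+o(1) in probability, by the bidiagonal model [DE].

Since $U_0\ge U_L$, with equality on J,

$$P_J\le Z[U_0]/Z[U_L]\le1,\qquad d\mathbb P_{U_0}/d\mathbb P_{U_L}\le1/P_J. \tag{15}$$

**Lemma 10.** Suppose that N≥N₀ for a large constant N₀, or that t=0 and n is large. Then $\sup_\theta\mathcal M(U_\theta)\lesssim1$.

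*Proof.* The potentials U₀ and $U_L$ have the same equilibrium measure. By (15) and Lemmas 4 and 8,

$$|\mathbb E_0X(f)|\le2\,\mathbb E_{U_L}|X(f)|\lesssim[f]_9.$$

In (12) with r=9, split each $X(\chi_v)$ into its mean and its centred part. The product of two means is deterministic. So Lemmas 4 and 7 give

$$(\operatorname{Var}_\theta R_\theta)^{1/2}\lesssim1+\mathcal M(U_\theta).$$

Given a test function at time θ, transport it back to time 0, and integrate (14) with $\Phi_\theta=L(f_\theta)$. By Lemma 4,

$$\mathcal M(U_\theta)\lesssim1+\int_0^\theta\mathcal M(U_{\theta'})\,d\theta'.$$

Gronwall's inequality finishes the proof. ∎

## 6. Proof of Theorem 1

**Step 1: the derivative along the interpolation.** We drop the index θ. By (9),

$$\frac d{d\theta}\log Z[U_\theta]=-\kappa\big(\mu(\Delta)+\mu(\Theta)+\mathbb ER\big).$$

We have $\dot I=\mu(\Delta)$. By (13), $\dot\rho=(\xi\rho)'$. So the derivatives of μ(log x) and μ(log ρ) are −μ(φ) and μ(ξ′). Therefore

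$$-\kappa\big(\mu(\Delta)+\mu(\Theta)\big)=\dot F.$$

Let Tr be the linear functional on smooth kernels determined by Tr(f⊗g)=⟨f,g⟩. Both Tr and 𝔪⊗𝔪 annihilate functions of one variable. Apply (12) with r=r₁, together with Lemmas 7, 9 and 10. This gives

$$\mathbb ER=\mathfrak m(\Theta)+(\mathfrak m\otimes\mathfrak m)(K)+\kappa^{-1}\operatorname{Tr}K+O(1/N).$$

**Step 2: evaluation of these terms.** Since ω(Δ′)=ω(xΔ′)=0, (3) gives ξ(a)=ξ(b)=0. Put

$$\delta=\frac{\delta_a+\delta_b}2,\qquad \bar K(x)=\frac{K(x,a)+K(x,b)}2 .$$

Then e=(δ−ω)/2 and $\delta(\xi')=2\delta(\bar K)$. The equation $\dot\rho=(\xi\rho)'$ becomes

$$\dot M/M=\xi'+\xi M'/M+\bar K.$$

Consequently

$$\Theta=\xi\psi'-\dot\psi-\nu\bar K,\qquad \delta(\dot M/M)=3\delta(\bar K).$$

By (10),

$$\mathfrak m(\Theta)=\langle\xi\psi',\psi\rangle-\frac\nu2\omega(\xi\psi')-\mathfrak m(\dot\psi)-\nu\langle\bar K,\psi\rangle-\frac{\nu^2}2\big(\delta(\bar K)-\omega(\bar K)\big).$$

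By (4), the principal value Cauchy transforms of ω and $\omega_\psi$ on (a,b) are 0 and −ψ′/2. Since ξ vanishes at both endpoints, its product with either density is bounded. We may therefore split K into its two terms and use the antisymmetry of the Hilbert transform. This gives

$$(\omega\otimes\omega)(K)=0,\qquad(\omega\otimes\omega_\psi)(K)=-\tfrac12\omega(\xi\psi'),\qquad(\omega_\psi\otimes\omega_\psi)(K)=-\langle\xi\psi',\psi\rangle .$$

Hence

$$(\mathfrak m\otimes\mathfrak m)(K)=-\langle\xi\psi',\psi\rangle+\frac\nu2\omega(\xi\psi')+\nu\langle\bar K,\psi\rangle+\frac{\nu^2}4\big(\delta(\bar K)-2\omega(\bar K)\big).$$

For every smooth ξ,

$$\operatorname{Tr}K=\tfrac1{16}\big(\xi'(a)+\xi'(b)-2K(a,b)\big).$$

Indeed, for ξ=1/(w−x) with w∉[a,b] we have K=ξ⊗ξ, and summing a geometric series gives ⟨ξ,ξ⟩=(ξ(b)−ξ(a))²/16. These functions span a dense subspace of $C^\infty[a,b]$. In our case the formula gives $\operatorname{Tr}K=\delta(\bar K)/4$.

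Adding the three terms,

$$-\kappa\,\mathbb ER=\kappa\,\mathfrak m(\dot\psi)-\frac{1-q}{12}\delta(\dot M/M)+O(1/N)=\dot F_0+O(1/N).$$

Integrating in θ and using (15), we find that log Z−F−F₀ takes the same value at U₁ and at $U_L$, up to O(1/N).

**Step 3: the Laguerre potential.** Put B=n+A, so that $a,b=(\sqrt B\mp\sqrt n)^2/c$. On the support, $cx=B\,|1+\sqrt{n/B}\,e^{i\vartheta}|^2$. This gives

$$\omega(\log x)=\log\frac Bc,\quad\langle\log x,\log x\rangle=-2e(\log x)=\log\frac BA,\quad\langle x,\log x\rangle=\frac nc,\quad\langle x,x\rangle=\frac{nB}{c^2}.$$

Since M=c/x, it follows that

$$F_0[U_L]=p_0\log\frac BA-\frac{1-q}{12}\log n.$$

From (7) we obtain the following formulas, which also hold for A=0:

$$\begin{aligned}
I&=nB\big(\log c+\tfrac32\big)-\tfrac12\big(B^2\log B+n^2\log n-A^2\log A\big),\\
\mu(\log x)&=B\log B-A\log A-n-n\log c,\\
\mu(\log\rho)&=n\log\tfrac c{2\pi}+n+\tfrac12\big(n\log n-B\log B+A\log A\big).
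\end{aligned}$$

The Laguerre case of Selberg's integral is

$$Z[U_L]=(\kappa c)^{-\kappa nB-\gamma n}\prod_{j=0}^{n-1}\frac{\Gamma(1+(j+1)\kappa)\,\Gamma(1+\alpha+\kappa(A+j))}{\Gamma(1+\kappa)} .$$

Substitution gives, for all A≥0 and with S(0)=0, the exact identity

$$\log Z[U_L]=C_n-\frac{1-q}{12}\log n+F[U_L]+\sum_{j=0}^{n-1}\log\Gamma(1+\alpha+\kappa(A+j))-S(B)+S(A). \tag{16}$$

Stirling's series reads

$$\log\Gamma(1+\alpha+\kappa y)=(\kappa y+\alpha+\tfrac12)\log\kappa y-\kappa y+\tfrac12\log2\pi+\frac{\alpha^2+\alpha+1/6}{2\kappa y}+O(y^{-2}).$$

Comparing it with the Taylor expansion of S(y+1)−S(y) gives

$$\log\Gamma(1+\alpha+\kappa y)=S(y+1)-S(y)+p_0\log\frac{y+1}y+O(y^{-2}). \tag{17}$$

Summing (17) in (16), we get

$$\log Z[U_L]=C_n+F[U_L]+F_0[U_L]+O(1/A).$$

Since A≍N, Theorem 1 follows. ∎

## 7. Proof of Theorem 2

We use the interpolation with t=0. Then $U_\theta/n$, $\varphi_\theta$ and the flow do not depend on n. By Lemma 10,

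$$\mathbb E_\theta\#\{j:x_j\le z\}\le2\,\mathbb E_\theta L(\tau_z)\lesssim1+n\sqrt z. \tag{18}$$

Fix a smooth nonincreasing f with compact support in [0,∞). Constants may now depend on f. Let $f_\theta$ be the transported family with $f_1(x)=f(c_Vn^2x)$. Then $\Phi_\theta=e^{-L(f_\theta)}$ is increasing and takes values in [0,1].

By (8) with ξ=x, and by (18),

$$\kappa\operatorname{Cov}_\theta\big(\Phi_\theta,L(\partial U_\theta)\big)=\mathbb E_\theta\big[\Phi_\theta L(-\partial f_\theta)\big]\lesssim1 .$$

Recall that $(\partial U_\theta)'\gtrsim n$. If Ψ is 1-Lipschitz in each coordinate, then $CL(\partial U_\theta)/n\pm\Psi$ are both increasing for a suitable constant C. So FKG gives

$$|\operatorname{Cov}_\theta(\Phi_\theta,\Psi)|\lesssim1/n.$$

For fixed v, the variable $X(\chi_v)$ is $e^{-v}$-Lipschitz in each coordinate. It has bounded moments by Lemmas 4 and 10. Truncating each factor at a large fixed level shows that, as n→∞,

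$$\operatorname{Cov}_\theta\big(\Phi_\theta,X(\chi_v)\big)\to0,\qquad\operatorname{Cov}_\theta\big(\Phi_\theta,X(\chi_v)X(\chi_w)\big)\to0.$$

These covariances are uniformly bounded, and G₁, G₂ in (12) do not depend on n. By dominated convergence and (14),

$$\mathbb E_1\Phi_1-\mathbb E_0\Phi_0\to0.$$

By (15), we may replace 𝔼₀ here by the Laguerre expectation.

We have $f_0=f_1\circ\mathcal S$, where the flow map 𝒮 is increasing and pushes μ₀ to μ₁. Let $c_L$ be the constant $c_V$ of the linear potential $U_L/n$. Comparing masses near zero gives $c_V\mathcal S(x)\sim c_Lx$ as x→0. By [RR], therefore,

$$\mathbb E_1e^{-\sum_jf(c_Vn^2x_j)}\to\mathbb Ee^{-\sum_jf(\Lambda_j)}.$$

These functions f form a cone whose differences include all smooth compactly supported functions on [0,∞). Hence the process $\{c_Vn^2x_j\}$ converges in law to {Λⱼ}.

By (18) and dyadic summation, for r≥1,

$$\mathbb E_1\sum_{c_Vn^2x_j>r}(c_Vn^2x_j)^{-k}\lesssim r^{1/2-k}.$$

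By Fatou's lemma the same bound holds for the limit process. So $\Sigma_n=\sum_j(c_Vn^2x_j)^{-k}$ converges in law, jointly with the point process, to $\sum_j\Lambda_j^{-k}\in(0,\infty)$.

The law at parameter t is the law at t=0 reweighted by $e^{-\kappa s\Sigma_n}$, and $Z_n(t)/Z_n(0)=\mathbb E_1e^{-\kappa s\Sigma_n}$. This proves both limits. The convergence is uniform in s, because these functions are monotone and 𝓛 is continuous on [0,∞]. ∎

## 8. Proof of Theorem 3

Take V=x, fix a large s, and let n→∞. A dilation of the particles by λ adds (κn²+γn) log λ to both log Z and F, and leaves F₀ unchanged. So we may apply Theorem 1 to

$$U=x/n+sx^{-k}.$$

Its error is O(1/Y), uniformly in n. By (16) with A=0,

$$\log Z[x/n]=C_n+F[x/n]+\Big(p_0-\frac{1-q}{12}\Big)\log n+\mathfrak c+o(1). \tag{19}$$

By Theorem 2, log(Z[U]/Z[x/n])→log 𝓛(s). It remains to evaluate F[U]−F[x/n] and F₀[U].

**Endpoints and density.** Put z=a/x, and let a tilde refer to the interval [a/b,1]. The change of variables in Lemma 6 gives $Df=-z\tilde Df/\sqrt{ab}$. By (1), the form ⟨·,·⟩ is invariant under x↦z.

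With $W=ns\,\omega(x^{-k})$, conditions (5) read

$$nks\,a^{-k}\tilde\omega(z^k)=\sqrt{ab},\qquad\frac{a+b}2=2n^2+kW .$$

By Lemma 6, b≍n², and a stays in a compact subset of (0,∞). The first equation gives

$$W=\frac{a\,\tilde\omega(z^{k-1})}{k\,\tilde\omega(z^k)},$$

which is bounded since k>½. Hence

$$b=4n^2+O(1),\qquad a\to\frac{Y^2}4,\qquad W=\frac{2a}{2k-1}+o(1),\qquad sa^{-k}\to\frac Y{kw_k}.$$

Moreover,

$$n\,m(x)=P_n(z):=1+\frac{z\,\tilde D(z^k)}{\tilde\omega(z^k)}\to P(z).$$

For y,z∈(0,1] we have $0\le(y^k-z^k)/(y-z)\lesssim1+y^{k-1}$. So $\tilde D(z^k)$ is uniformly bounded. As in Lemma 6, |zPₙ′|≲Pₙ−1≲z. Thus the functions ℓₙ=log Pₙ are uniformly Lipschitz and O(z). By (3), P(1)=2k+1.

Finally, $\rho(x)\lesssim x^{-1/2}$, and in the variable z the density of μ converges to

$$\frac Y{2\pi}P(z)\frac{\sqrt{1-z}}{z^{3/2}}. \tag{20}$$

**Energy.** By (1) and dominated convergence,

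$$\langle z^k,z^k\rangle\to\frac k2\,\omega_*\big(z^k(1-z)D_*(z^k)\big)=\frac{kw_k^2}4 .$$

For the last equality, write $D_*(z^k)=-\int y^k(z-y)^{-1}d\omega_*(y)$ and symmetrise in y and z. This is allowed because $z^k(1-z)$ times the arcsine density is bounded.

Since $\langle x,g\rangle=\frac12\omega\big((x-\frac{a+b}2)g\big)$ and $\omega(x^{1-k})=o(n)$, we have $\frac sn\langle x,x^{-k}\rangle=-W+o(1)$. We also have

$$n\omega(U)=2n^2+(k+1)W,\qquad\frac{b-a}4=n^2+\frac{kW-a}2,\qquad\langle x,x\rangle=\Big(\frac{b-a}4\Big)^2 .$$

Inserting these in (7),

$$I[U]-I[x/n]=a+2W-\frac a{2k}+o(1)\to\frac{(2k+1)^2}{8k(2k-1)}Y^2 .$$

**Logarithmic moment.** By (7) and (3),

$$\mu(\log x)=2n\log\frac{\sqrt a+\sqrt b}2-\frac{(\sqrt b-\sqrt a)^2}{4n}-\frac W{2n}+\frac{\sqrt{ab}}{2nk}.$$

Its value at s=0 is 2n log n−n. The difference tends to (2k+1)Y/(2k).

**Entropy.** In (7) we have log M=ℓₙ−log x−log n, and $e(U)=s\,e(x^{-k})\to Y/(4kw_k)$. The term n log(b−a) differs from its value at s=0 by O(1/n). The limit of μ(ℓₙ) follows from (20) by dominated convergence. So μ(log ρ), minus its value at s=0, tends to $E_kY$.

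**The term F₀.** Here $\psi=\frac\gamma\kappa\log x-\nu\ell_n+\text{const}$. We have

$$\langle\log x,\log x\rangle=-2e(\log x)=\log\frac{(\sqrt a+\sqrt b)^2}{4\sqrt{ab}}=\log\frac nY+o(1),$$

$$M(a)M(b)\Big(\frac{b-a}4\Big)^4\sim\frac{(2k+1)n^4}{Y^2}.$$

Since ω(ℓₙ)≲ω(a/x)→0, the definition of e and (3) give

$$e(\ell_n)\to\tfrac14\log(2k+1),\qquad\langle\ell_n,\log x\rangle\to-\tfrac12\omega_*(\ell).$$

The uniform Lipschitz bound gives $\langle\ell_n,\ell_n\rangle\to\langle\ell,\ell\rangle_*$. Therefore

$$F_0[U]=p_0\log\frac nY-\frac{1-q}{12}\log n+\frac q2\langle\ell,\ell\rangle_*+\frac{\gamma\nu}2\omega_*(\ell)-\frac{1+5q}{24}\log(2k+1)+o(1).$$

Now subtract (19) from the expansion of Theorem 1. The constant Cₙ and the log n terms cancel. Letting n→∞ gives Theorem 3. ∎
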